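\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Optimal Higgs Mass Bound in the E$_6$SSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal tree--level upper bound on the lightest Higgs boson
mass in the exceptional supersymmetric standard model (E$_6$SSM) for a given
ratio of the pseudoscalar and $Z'$ masses. The bound needs no restriction on
the singlet Yukawa coupling $\lambda$. With one additional term it covers three
Higgs families with arbitrary couplings, phases and vacuum expectation values.
Writing the potential as a sum of squares, we show that for a heavy $Z'$ the
bound is saturated at a global minimum. For $m_A\le 1.5\,M_{Z'}$ and
$\tan\beta\ge1$ the tree--level limit falls from about $130$ GeV to $98$ GeV.
The corresponding leading two--loop estimate falls from about $150$ GeV to
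about $130$ GeV.
\end{abstract}

\noindent{\bf Keywords:} Supersymmetry; Extra gauge groups; Higgs bosons.\\
{\bf PACS:} 12.60.Jv, 12.60.Cn, 12.60.Fr

\section{Introduction}

The minimal supersymmetric standard model (MSSM) does not explain why its
Higgsino mass $\mu$ lies near the scale of supersymmetry breaking. In $E_6$
inspired models an extra $U(1)$ factor ties the two scales together: $\mu$
arises from a term $\lambda SH_dH_u$ when the singlet $S$ develops the vacuum
expectation value (VEV) that makes the $Z'$ massive. The E$_6$SSM of King,
Moretti and Nevzorov \cite{talk,long,letter} is the model of this kind in which
the extra factor, $U(1)_N$, leaves the right--handed neutrinos neutral. Its
light matter includes three $27$--plets, and hence three families of doublets
$H_{1i},H_{2i}$ and singlets $S_i$.

A central prediction of the model is that its lightest Higgs boson can be much
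heavier than in the MSSM. At tree level \cite{long,letter}
\begin{equation}
m_h^2\le M_Z^2\cos^22\beta+M_N^2q^2+\tfrac12\lambda^2v^2\sigma ,
\label{old}
\end{equation}
where $v=246$ GeV,
\begin{equation}
\sigma=\sin^22\beta,\qquad q=\tfrac35\cos^2\beta+\tfrac25\sin^2\beta ,
\end{equation}
and $M_N\simeq 89.5$ GeV measures the $U(1)_N$ $D$--term. If $\lambda$ stays
perturbative up to the unification scale, Eq.~(\ref{old}) allows about
$130$ GeV. The leading two--loop corrections raise this to $150-155$ GeV
\cite{talk}. This has remained the standard limit \cite{qfp,review}.

Equation (\ref{old}) ignores singlet--doublet mixing, which lowers $m_h$. The
effect was already studied in early work on $E_6$ models \cite{early}. Keith
and Ma \cite{KM} included it analytically for two doublets and a heavy singlet,
assuming a small soft trilinear coupling, i.e.\ $m_A\ll M_{Z'}$ (see also
\cite{MM}). They noted that otherwise the limit depends on that coupling. The
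expansion of the lightest eigenvalue for heavy $A$ and $Z'$ is given in
\cite{long,review}, where it is observed that a large $\lambda$ confines $m_A$
to a narrow range of large values.

Here we prove that in every vacuum of the model of \cite{talk}, and for every
value of $\lambda$,
\begin{equation}
\boxed{\;m_h^2\le M_Z^2\cos^22\beta+M_N^2\left[\Big(q+\frac{\sigma}{4}\Big)^2
+\frac{\sigma^2}{4}\,\frac{m_A^2}{M_{Z'}^2}\right]\;}
\label{new}
\end{equation}
at tree level. No mass hierarchy is assumed. For $m_A/M_{Z'}\to0$ one recovers
the Keith--Ma expression maximised over $\lambda$.

Equations (\ref{old}) and (\ref{new}) are the two ends of a family of exact
inequalities, which we derive for the general three--family Higgs sector. We
then show that the best member of this family cannot be improved: for a heavy
$Z'$ it is attained at a global minimum of the scalar potential.

\section{The Superpotential and the Higgs Potential}

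We allow the most general couplings
\begin{equation}
W\supset\lambda_{ijk}\,S_i(H_{1j}H_{2k}),\qquad i,j,k=1,2,3,
\end{equation}
with arbitrary complex soft terms. Consider any electrically neutral local
minimum in which only these nine multiplets may have VEVs. Unitary rotations in
family space \cite{basis} put all the VEVs into $H_d\equiv H_{13}$,
$H_u\equiv H_{23}$ and $S\equiv S_3$:
\begin{equation}
\langle H_d^0\rangle=\frac{v_d}{\sqrt2}=\frac{v\cos\beta}{\sqrt2},\qquad
\langle H_u^0\rangle=\frac{v_u}{\sqrt2}=\frac{v\sin\beta}{\sqrt2},\qquad
\langle S\rangle=\frac{s}{\sqrt2}.
\end{equation}
We assume $v_d,v_u,s>0$. In this basis let
\begin{equation}
\lambda=|\lambda_{333}|,\quad
\lambda_\perp^2=\sum_{\alpha=1,2}|\lambda_{\alpha33}|^2,\quad
\lambda_d^2=\sum_k|\lambda_{33k}|^2,\quad
\lambda_u^2=\sum_j|\lambda_{3j3}|^2 .
\end{equation}
Clearly
$\bar\lambda^2\equiv\lambda_d^2\cos^2\beta+\lambda_u^2\sin^2\beta\ge\lambda^2$.
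The Higgs sector of \cite{talk} respects a $Z_2^H$ symmetry under which only
$H_d$, $H_u$ and $S$ are even. In that case $\lambda_\perp=0$ and
$\lambda_d=\lambda_u=\lambda$.

Write $\Phi_2=H_u$, and let $\Phi_1$ be the conjugate of $H_d$, so that
$(H_dH_u)=\Phi_1^\dagger\Phi_2$. Put $x=|\Phi_1|^2$, $y=|\Phi_2|^2$, $z=|S|^2$
and $w=|\Phi_1^\dagger\Phi_2|\le\sqrt{xy}$. With all other fields set to zero
the potential is
\begin{align}
V={}&m_1^2x+m_2^2y+m_S^2z-\big(T\,S\,\Phi_1^\dagger\Phi_2+{\rm h.c.}\big)
+z(\lambda_d^2x+\lambda_u^2y)+(\lambda^2+\lambda_\perp^2)w^2\nonumber\\
&+\frac{\bar g^2}{8}(x-y)^2+\frac{g_2^2}{2}(xy-w^2)
+\frac{g_S^2}{2}\Big(z-\frac35x-\frac25y\Big)^2 .
\label{V}
\end{align}
Here $T$ is the soft trilinear coupling, usually written $\lambda A_\lambda$,
$\bar g^2=g_2^2+g_Y^2$, and $g_S=\sqrt{5/8}\,g_1'$ is the $U(1)_N$ coupling of
$S$. We neglect the small gauge kinetic mixing. It would change the inequality
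(\ref{family}) below only through the values of $q$ and $g_S$. We define
\begin{equation}
M_Z=\frac{\bar gv}{2},\quad M_N=g_Sv,\quad M_{Z'}=g_Ss,\quad
\epsilon=\frac{v^2}{s^2}=\frac{M_N^2}{M_{Z'}^2},\quad
\eta=1+\frac{\sigma\epsilon}{4}.
\end{equation}
These $M_Z$ and $M_{Z'}$ equal the vector boson masses up to relative
corrections of order $\epsilon$.

The phases of the three neutral fields enter (\ref{V}) only through their sum
$\theta$, in the trilinear term. At a minimum $T$ is therefore real and
non--negative, and this term equals $-2K\cos\theta$ with
$K=Tsv_dv_u/(2\sqrt2)$. The phase direction orthogonal to the Goldstone modes
has the mass squared
\begin{equation}
m_A^2=2K\Big(\frac1{v_d^2}+\frac1{v_u^2}+\frac1{s^2}\Big)
=\frac{8K\eta}{\sigma v^2}=T\tau,\qquad
\tau\equiv\frac{\sqrt2\,s\,\eta}{\sin2\beta}.
\label{mA}
\end{equation}
With $Z_2^H$, $m_A$ is the mass of the physical pseudoscalar. In general
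$m_A^2$ is a diagonal element of the neutral mass matrix, so $m_A$ does not
exceed the mass of the heaviest neutral Higgs boson.

\section{The Upper Bound and Its Saturation}

\paragraph{A family of inequalities.}
Multiply both doublet VEVs by $a$ and the singlet VEV by $t$. On this plane
\begin{equation}
V=c_2a^2+c_4a^4+c_{22}\,a^2t^2-2Ka^2t+U(t),\qquad
U(t)=c_2't^2+\tfrac18g_S^2s^4t^4,
\label{slice}
\end{equation}
where $c_2$ and $c_2'$ contain the soft masses and
\begin{align}
c_4&=\frac{v^2}{8}\Big[M_Z^2\cos^22\beta+M_N^2q^2
+\tfrac12(\lambda^2+\lambda_\perp^2)v^2\sigma\Big],\\
c_{22}&=\frac{v^2s^2}{4}\,(\bar\lambda^2-g_S^2q).
\end{align}
Stationarity at $a=t=1$ eliminates $c_2$ and $c_2'$, leaving $V_{aa}=8c_4$,
$V_{at}=4c_{22}-4K$ and $V_{tt}=g_S^2s^4+2K$. The canonically normalised fields
are $h=v\,\delta a$ and $N=s\,\delta t$. Three elements of the full neutral
mass matrix are thus known exactly:
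\begin{equation}
M^2_{hh}=\frac{8c_4}{v^2},\quad
M^2_{hN}=vs(\bar\lambda^2-g_S^2q)-\frac{\sigma\sqrt\epsilon\,m_A^2}{2\eta},\quad
M^2_{NN}=M_{Z'}^2+\frac{\sigma\epsilon\,m_A^2}{4\eta}.
\label{elements}
\end{equation}

The usual argument \cite{radial} uses the unit vector $e_h$ along $h$ and gives
$m_h^2\le M_{hh}^2$. We use instead $u=e_h-\xi\sqrt\epsilon\,e_N$ with
$\xi\ge0$, which is also orthogonal to all Goldstone modes. At a minimum
$m_h^2\ge0$, and $|u|\ge1$, so $m_h^2\le u^TM^2u$. From (\ref{elements}),
\begin{align}
u^TM^2u={}&M_Z^2\cos^22\beta+M_N^2(q+\xi)^2
+v^2\Big[\frac\sigma2(\lambda^2+\lambda_\perp^2)-2\xi\bar\lambda^2\Big]
\nonumber\\
&+\xi\sigma\epsilon\,m_A^2\,\frac{1+\xi\epsilon/4}{1+\sigma\epsilon/4}.
\end{align}
The last fraction is at most one for $\xi\le\sigma$, and
$\bar\lambda\ge\lambda$. Introduce
\begin{equation}
\ell=\frac{\lambda^2}{g_S^2},\qquad r=\frac{\sigma m_A^2}{2M_{Z'}^2}.
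\end{equation}
Then, for every $\xi\in[0,\sigma/4]$,
\begin{align}
m_h^2\le B(\xi)\equiv{}&M_Z^2\cos^22\beta
+M_N^2\Big[(q+\xi)^2+2\xi r+2\Big(\frac\sigma4-\xi\Big)\ell\Big]\nonumber\\
&+\tfrac12\lambda_\perp^2v^2\sigma .
\label{family}
\end{align}
For $\lambda_\perp=0$ the choice $\xi=0$ gives (\ref{old}). At $\xi=\sigma/4$
the coupling $\lambda$ drops out and we obtain (\ref{new}).

The result also constrains the observed boson if it is not the lightest state.
Let $C_i$ and $N_i$ be the components of the $i$th neutral mass eigenstate
along $e_h$ and $e_N$. Then $C_i$ is its $WW$ coupling in standard model units.
Expanding $u$ in eigenstates, as in the sum rule of \cite{EG}, we find
$\sum_im_i^2(C_i-\xi\sqrt\epsilon N_i)^2\le B(\xi)$. Every state with
$|C_i|>\sqrt\epsilon/4$ therefore obeys
\begin{equation}
m_i\le\frac{\sqrt{B(\xi)}}{|C_i|-\sqrt\epsilon/4}.
\label{sumrule}
\end{equation}

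\paragraph{The best member of the family.}
Let $\lambda_\perp=0$. Suppose that upper limits on $\lambda$ and $m_A$ are
given, in the form $\ell\le L$ and $r\le R$, with $R>0$ and $q<L\le\infty$.
Since $B(\xi)$ is non--decreasing in $\ell$ and $r$, we may replace them by $L$
and $R$. The minimum over $\xi$ then lies at the point $\xi_*$ of
$[0,\sigma/4]$ nearest to $d\equiv L-R-q$. This gives
\begin{equation}
m_h^2\le M_Z^2\cos^22\beta+M_N^2\times
\begin{cases}
(q+\sigma/4)^2+\sigma R/2, & d\ge\sigma/4,\\[1mm]
q^2+\sigma L/2-d^2, & 0\le d\le\sigma/4,\\[1mm]
q^2+\sigma L/2, & d\le0 .
\end{cases}
\label{optimal}
\end{equation}
The last line is the known limit (\ref{old}). For every $d>0$ the bound
(\ref{optimal}) is strictly stronger.

We now show that (\ref{optimal}) is attained in the $Z_2^H$--symmetric model,
up to terms of order $v^2\epsilon$, as $\epsilon\to0$ at fixed $\beta$, $L$ and
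$R$. In the three cases choose, respectively,
\begin{equation}
(\ell,r)=(R+q+\sigma/4,\;R),\qquad(L,\;R),\qquad(L,\;L-q).
\label{points}
\end{equation}
Each choice respects the given limits, has $r>0$, and satisfies
$\ell-r=q+\xi_*$. It is realised by fixing $T$ from (\ref{mA}) and the three
soft masses from the stationarity conditions.

Let $H$ be the CP--even doublet state orthogonal to $h$. The potential
(\ref{V}) gives $M^2_{hH}=O(v^2)$, $M^2_{HN}=O(vs)$ and
$M^2_{HH}=m_A^2+O(v^2)$, where $m_A^2$ is of order $s^2$. Eliminating the two
heavy states yields the known expansion \cite{long}
\begin{align}
m_h^2&=M^2_{hh}-\frac{(M^2_{hN})^2}{M^2_{NN}}+O(v^2\epsilon)\nonumber\\
&=M_Z^2\cos^22\beta+M_N^2\Big[q^2+\frac{\sigma\ell}{2}-(\ell-r-q)^2\Big]
+O(v^2\epsilon).
\label{eigen}
\end{align}
Substituting (\ref{points}) reproduces the three lines of (\ref{optimal}).

\paragraph{The saturating points are global minima.}
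These points can involve very large trilinear couplings, so deeper minima must
be excluded. Consider
\begin{equation}
\Sigma=\Big|S^*\Phi_1-\frac{s\cot\beta}{\sqrt2}\,\Phi_2\Big|^2
+\Big|S\,\Phi_2-\frac{s\tan\beta}{\sqrt2}\,\Phi_1\Big|^2
+\Big|\Phi_1^\dagger\Phi_2-\frac{v_dv_u}{\sqrt2\,s}\,S^*\Big|^2 .
\end{equation}
All three squares vanish in the vacuum. Expanding them gives
\begin{equation}
\Sigma=z(x+y)+w^2-\tau\big(S\,\Phi_1^\dagger\Phi_2+{\rm h.c.}\big)
+(\mbox{terms linear in }x,y,z),
\end{equation}
with the same $\tau$ as in (\ref{mA}). Hence $(T/\tau)\Sigma$ absorbs the whole
trilinear term of $V$. Since $T/\tau=m_A^2/\tau^2=g_S^2r/\eta^2$, the part of
$\lambda^2$ left over is $g_S^2\ell_0$, where $\ell_0=\ell-r/\eta^2$. Thus
\begin{equation}
V=\frac{m_A^2}{\tau^2}\,\Sigma
+\Big(\frac{g_2^2}{2}-g_S^2\ell_0\Big)(xy-w^2)+P(x,y,z).
\label{sos}
\end{equation}
Here $P$ is a quadratic polynomial whose part of degree two is
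\[
g_S^2\Big[\ell_0(xy+yz+zx)+\gamma(x-y)^2
+\tfrac12\big(z-\tfrac35x-\tfrac25y\big)^2\Big],\qquad
\gamma=\frac{\bar g^2}{8g_S^2}.
\]

Both $\Sigma$ and $xy-w^2$ are non--negative and vanish in the vacuum, so they
are stationary there. It follows that $P$ is stationary too. It therefore equals
the vacuum energy $V_0$ plus the above form evaluated on the deviations
$\delta x,\delta y,\delta z$ from the vacuum. With
$\delta_\pm=\delta x\pm\delta y$, completing the square gives
\begin{align}
\frac{P-V_0}{g_S^2}={}&
\frac12\Big[\delta z+\Big(\ell_0-\frac12\Big)\delta_+-\frac{\delta_-}{10}\Big]^2
\nonumber\\
&+\ell_0\Big(\frac34-\frac{\ell_0}{2}\Big)\delta_+^2
+\frac{\ell_0}{10}\,\delta_+\delta_-
+\Big(\gamma-\frac{\ell_0}{4}\Big)\delta_-^2 .
\label{form}
\end{align}

The gauge couplings, $g_S^2\simeq0.13$, $g_2^2\simeq0.42$ and
$\bar g^2\simeq0.55$, satisfy $g_2^2>2g_S^2$ and $\gamma>3/8$. Suppose that
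$0<\ell_0\le1$. The coefficient of $xy-w^2$ in (\ref{sos}) is then positive.
The coefficients of $\delta_+^2$ and $\delta_-^2$ in the second line of
(\ref{form}) are at least $\ell_0/4$ and $1/8$. That line is positive definite
because $\ell_0/8>\ell_0^2/100$. Consequently $V\ge V_0$ for all field values,
including charged and CP--violating ones.

At the points (\ref{points}) we have $\ell_0=q+\xi_*+r(1-\eta^{-2})$. Now
$q\ge2/5$, $q+\sigma/4\le0.76$ and $0\le1-\eta^{-2}\le\epsilon/2$. The condition
$0<\ell_0\le1$ therefore holds as soon as $r\epsilon\le0.48$.

The remaining scalars can be kept from producing a deeper minimum. Give them a
common soft mass $m$, and take $-A_\lambda(S\,\partial W/\partial S+{\rm h.c.})$
as the only holomorphic soft term. Let $n=x+y+z$, and let $n'$ be the sum of the
squared moduli of all other scalars. The quartic part of the complete potential
$V_{\rm tot}$ is positive for $n'=0$ and $n>0$. By continuity and homogeneity
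there are $\zeta,n_0>0$, independent of $m$, such that $V_{\rm tot}>0$ for
$n'\le\zeta n$ and $n\ge n_0$. Two regions remain.
\begin{itemize}
\item For $n'\ge\zeta n$, completing the square in $\partial W/\partial S$
gives $V_{\rm tot}\ge m^2n'-Cn$, with $C$ independent of $m$. This is
non--negative for $m^2\ge C/\zeta$.
\item The region $n'\le\zeta n$, $n\le n_0$ is compact, and $Z_2^H$ forbids
terms linear in the other fields. Hence $V_{\rm tot}-V\ge(m^2-C')n'$ there,
with $C'$ independent of $m$.
\end{itemize}
Since $V_0\le V(0)=0$, we have $V_{\rm tot}\ge V_0$ everywhere for large enough
$m$. So (\ref{optimal}) remains optimal even if absolute stability of the
tree--level vacuum is required.

\paragraph{Broken $Z_2^H$.}
By (\ref{family}), the only $Z_2^H$--violating coupling that can weaken the
bound is $\lambda_\perp$. Its term cannot be dropped. If the inert scalars have
very large soft masses, with their tadpoles cancelled by off--diagonal soft
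terms, (\ref{V}) becomes the whole Higgs potential. The eigenvalue
(\ref{eigen}) then gains $\frac12\lambda_\perp^2v^2\sigma$. This is a
non--decoupling $F$--term of the type used in \cite{dirac}.

With one--loop running, however, this coupling can at most restore the old
limit. Keep the superpotential fixed and let the kinetic matrices $Z$ run,
starting from $Z=1$ at low energies. For a fixed family direction $e$ one has
\[
{\cal D}\ln(e^\dagger Ze)=-\hat e^\dagger\Gamma\hat e,\qquad
{\cal D}=8\pi^2\frac{d}{d\ln Q},\qquad
\Gamma=\tfrac12Y^\dagger Y-2\sum_ag_a^2C_a .
\]
Here $\hat e$ is the unit vector along $Z^{1/2}e$, $Y$ denotes the canonically
normalised Yukawa couplings, and $C_a$ are the Casimir invariants. Choose the
directions of $H_d$, $H_u$, the two top quark multiplets, and the singlet
combination that couples to $H_dH_u$. Let $\lambda_e$ and $h_t$ be the
components of $Y$ along the corresponding $\hat e$, so that initially
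$\lambda_e^2=\lambda^2+\lambda_\perp^2$. Each $\hat e^\dagger Y^\dagger Y\hat e$
is a sum of squared moduli of components of $Y$. Dropping all the other
components gives
\begin{equation}
{\cal D}\ln\lambda_e^2\ge4\lambda_e^2+3h_t^2-G_\lambda,\qquad
{\cal D}\ln h_t^2\ge\lambda_e^2+6h_t^2-G_t,
\end{equation}
where the gauge terms $G_\lambda$ and $G_t$ do not depend on $Y$.

Each right--hand side increases with the other coupling. By the comparison
theorem for such systems \cite{kamke}, $\lambda_e$ and $h_t$ stay above the
solution of the corresponding equalities with the same initial values. Those
equalities describe the model containing only $\lambda$ and $h_t$. If its
one--loop perturbativity limit is $\lambda_{\max}$, then
$\lambda^2+\lambda_\perp^2\le\lambda_{\max}^2$ for any flavour structure.

\paragraph{Larger singlet sectors.}
Later variants of the E$_6$SSM add singlets $\overline S$ and $\phi$
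\cite{variants}. Suppose that $S$ is the only singlet coupled to $H_dH_u$, that
the other singlets with VEVs have no Yukawa or trilinear couplings to $H_d$ or
$H_u$, and that $S$ enters $W$ at most linearly. With the other singlets held at
their VEVs, (\ref{slice}) keeps its form, with a different $c_2$ and $U(t)$ and
with $|K|\le\lambda|A_\lambda|sv^2\sqrt\sigma/(4\sqrt2)$.

Take $\xi=\sigma/2$ and leave $M^2_{NN}$ unexpanded. The remaining
$\lambda$--dependent terms of $u^TM^2u$ are at most
\[
-\frac\sigma2\lambda^2v^2
+\frac{\sigma^{3/2}\lambda|A_\lambda|v^2}{\sqrt2\,s}
\le\frac{\sigma^2}{4}\,\epsilon\,|A_\lambda|^2 .
\]
Whatever the rest of the singlet potential may be, we therefore have
\begin{equation}
m_h^2\le M_Z^2\cos^22\beta+M_N^2\,q(q+\sigma)
+\frac{\sigma^2v^2}{4s^2}\big(M^2_{NN}+|A_\lambda|^2\big).
\end{equation}
We do not claim that this last inequality is optimal.

\section{Phenomenological implications}

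We now set $\lambda_\perp=0$ and $g_1'\simeq g_1=0.46$, as unification implies
\cite{letter}, so that $M_N^2\simeq8000$ GeV$^2$.

The dependence on $\tan\beta$ can be removed from (\ref{new}). Let
$p=\cos^22\beta$. For $\tan\beta\ge1$ we have $\cos2\beta\le-p$, and so
\[
0<q+\frac\sigma4=\frac34+\frac{\cos2\beta}{10}-\frac p4\le\frac34-\frac{7p}{20}.
\]
After this replacement the right--hand side of (\ref{new}) is convex in $p$. It
is largest at $p=0$ or $p=1$, where the replacement is exact. Thus
\begin{equation}
m_h^2\le\max\left\{M_Z^2+\frac4{25}M_N^2,\;\;
M_N^2\Big(\frac9{16}+\frac{m_A^2}{4M_{Z'}^2}\Big)\right\}.
\label{allbeta}
\end{equation}
The first entry is $(98\ {\rm GeV})^2$, and it is the larger one for
$m_A\le1.59\,M_{Z'}$. In this range no choice of $\lambda$ or $\tan\beta\ge1$
lifts the tree--level mass above $98$ GeV. A tree--level mass of $125$ GeV
requires $m_A>2.35\,M_{Z'}$.

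To compare with the limit of \cite{talk} we add the top and stop corrections in
the approximation of \cite{letter}. This step is a leading--logarithm estimate
and not an exact inequality. For equal soft stop masses $M_S$, the one--loop
top--stop potential depends on $S$ through the stop mixing, if $D$--terms are
neglected. At second order in the doublets this dependence is proportional to
$\ln(M_S^2/Q^2)$ and vanishes at $Q=M_S$. The corrections to $M^2_{hN}$ and
$M^2_{NN}$ then enter $u^TM^2u$ suppressed by powers of $v/s$. The formula of
\cite{letter} therefore carries over, with our bound $B$ as its tree--level
term:
\begin{align}
m_h^2\lesssim{}&B\Big(1-\frac{3h_t^2}{8\pi^2}\,l\Big)\nonumber\\
&+\frac{3h_t^4v^2\sin^4\beta}{8\pi^2}
\Big\{\frac{U_t}{2}+l+\frac{(U_t+l)\,l}{16\pi^2}
\Big(\frac32h_t^2-8g_3^2\Big)\Big\}.
\end{align}
Here $l=\ln(M_S^2/m_t^2)$, and $U_t=6$ for maximal stop mixing. As in
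\cite{letter}, other loops and logarithms of $M_{Z'}/M_S$ are omitted.

For the sake of comparison we keep the inputs used there, $M_S=700$ GeV and
$m_t(m_t)=165$ GeV, and take $\alpha_s(m_t)=0.108$. Then
\begin{equation}
m_h^2\lesssim B+7680\ {\rm GeV}^2+\frac{410\ {\rm GeV}^2-0.099\,B}{\sin^2\beta}.
\label{loop}
\end{equation}
For $B\le(98\ {\rm GeV})^2$ this gives $m_h\lesssim130$ GeV at every
$\tan\beta\ge1$. The same formula gives $125$ GeV in the MSSM. So for
$m_A\le1.59\,M_{Z'}$ the maximum near $150$ GeV at $\tan\beta=1.5-2$ is absent.
The overall limit exceeds that of the MSSM only by the $4-5$ GeV due to the
$U(1)_N$ $D$--term at large $\tan\beta$.

Table~\ref{tab} shows how the old limit is recovered as $m_A$ grows. It uses
$\tan\beta=2$ and $\lambda\le0.79$, for which (\ref{old}) and (\ref{loop})
reproduce the published maximum.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
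\hline
Upper limit on $m_A/M_{Z'}$ & $\to0$ & $1$ & $2$ & $3$ & $\ge3.66$\\
\hline
Tree level, Eq.~(\ref{optimal}) & 77 & 82 & 96 & 115 & 129\\
Leading two--loop, Eq.~(\ref{loop}) & 115 & 119 & 127 & 141 & 151\\
\hline
\end{tabular}
\caption{Upper limits on $m_h$ in GeV for $\tan\beta=2$ and $\lambda\le0.79$.
The bound (\ref{old}) gives the entries of the last column for every $m_A$.}
\label{tab}
\end{table}

Dilepton searches at the LHC exclude typical $E_6$ inspired $Z'$ bosons up to
about $4.5$ TeV, if they decay only to ordinary fermions \cite{lhc}. For
$M_{Z'}\ge4.5$ TeV one has $\sqrt\epsilon/4<0.005$. By (\ref{sumrule}), the
tree--level limits then apply within about half a percent to any state with
$|C_i|=1$, even if lighter scalars exist. The limit of $98$ GeV holds for all
$m_A$ up to $7$ TeV. A tree--level mass of $125$ GeV needs $m_A>10$ TeV, and the
full enhancement in Table~\ref{tab} needs $m_A>16$ TeV.

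A discovery of the pseudoscalar at the LHC would thus imply that, in the
$Z_2^H$--symmetric E$_6$SSM, more than a third of the observed $m_h^2$ comes from
radiative corrections, whatever the value of $\lambda$.

\end{document}
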